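\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Turaev genus is not invariant under mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 1$, we construct a prime knot of Turaev genus $2n$ which has a mutant of Turaev genus at most $n$. Thus the Turaev genus is not a mutation invariant, and its values on mutant knots can be arbitrarily far apart. The case $n=1$ gives an almost alternating knot with a mutant of Turaev genus two.

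The lower bound uses the Gordon-Litherland pairing in the thickened Turaev surface. Together with a count of saddles on Conway spheres, the pairing forces a diagram of small genus to display long sums of tangles explicitly. We cut the diagram along these sums and bound the genus of what remains using the linking form of the double branched cover.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Turaev}, Turaev associated to a connected link diagram a Heegaard surface of $S^3$ on which the link is alternating. The least genus of a surface obtained in this way is the \textit{Turaev genus} $g_T$ of the link \cite{DFKLS}. It vanishes exactly when the link is alternating.

It is an open problem whether mutant knots have the same Turaev genus; see the survey of Champanerkar and Kofman \cite[Section 6]{CK}. The known results point toward a positive answer. Menasco showed that a mutant of an alternating knot is alternating \cite{Menasco}, and Abe obtained a partial result of the same kind for adequate knots \cite{Abe}. The main lower bounds for $g_T$ come from the widths of Khovanov homology \cite{CKS} and knot Floer homology \cite{Lowrance}, and from the Jones polynomial \cite{DL18}. With $\ZZ_2$ coefficients, none of these can distinguish mutants \cite{Bloom, Wehrli, Zibrowius}.

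In this paper, we answer the question in the negative. The main result is Theorem \ref{thm:main}, which gives, for every $n\geq 1$, mutant prime knots $K_n$ and $K_n^*$ with
$$g_T(K_n)=2n \quad\text{and}\quad g_T(K_n^*)\leq n.$$
The knot $K_1^*$ is almost alternating. Armond and Lowrance proved that every link of Turaev genus one is a mutant of an almost alternating link \cite{AL}, and $K_1$ shows that the converse is false.

The examples come from a simple observation. Attach a band to an alternating diagram so that it crosses one edge, passing from a white face to a black face. The band can carry alternating tangles of one sign in the white face and of the other sign in the black face, and the result is one crossing change away from an alternating diagram. Mutation allows us to shuffle these tangles. When their signs alternate many times, the band costs a second unit of genus.

To prove that this cost cannot be avoided, we use the extension of the Gordon-Litherland pairing \cite{GL} to thickened surfaces, due to Boden, Chrisman, and Karimi \cite{BCK}. In the thickened Turaev surface the pairing of a checkerboard surface is definite \cite{BK}, and it agrees with the classical pairing on a subspace whose codimension is at most the genus. Hence a diagram of small genus which represents a link of large nullity must be disconnected. Theorem \ref{thm:chain} applies this to a link obtained by splitting many of the tangles in the band at once.

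Several other ingredients have precedents. Nearly definite spanning surfaces are used to measure the distance from alternating knots in \cite{Ito, KPSR}, and the signature is compared with the Turaev genus in \cite{DL11}. Section \ref{sec-3} relies on Menasco's crossing ball technique \cite{Menasco}, which was first applied to almost alternating diagrams in \cite{Adams}. Lemma \ref{lem:cut} is a form of Kim's cutting arc lemma \cite{Kim}, and Lemma \ref{lem:runs} is a quantitative version of the doubled path structure in \cite{AL}. We include proofs of both.

The paper is organized as follows. In Section \ref{sec-1}, we derive from the pairing a bound on the nullity and an invariant of arcs. In Section \ref{sec-2}, we construct the knots and prove the upper bounds. In Section \ref{sec-3}, we show that a long sum of tangles of alternating signs forces every diagram to have many non-alternating edges. In Section \ref{sec-4}, we deduce that such sums can be cut in a diagram of small genus, and we prove the main theorem.

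\medskip
\noindent\textit{Notation.}
We write $M(L)$ for the double branched cover of a link or tangle $L$. Two knots are \textit{mutants} if they are related by a finite sequence of Conway mutations. Diagrams lie in $S^2$ unless stated otherwise.

\section{The Gordon-Litherland pairing and the Turaev surface} \label{sec-1}
In this section, we recall the Turaev surface and record the two consequences of the Gordon-Litherland pairing that will be needed.

\subsection{Non-alternating edges}
An edge of a diagram $D$ is \textit{non-alternating} if its ends are both overcrossings or both undercrossings. Let $\nu(D)$ be the number of such edges, and place a \textit{mark} in the interior of each. Orient the arcs between crossings and marks so that they point away from overcrossings and toward undercrossings. Along the boundary of a face this orientation reverses exactly at the marks, so every face has an even number of marks.

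In a connected alternating diagram of a link or tangle, we color a face \textit{black} if it lies to the left of its edges, and \textit{white} otherwise. The colors are preserved by flypes and by turning the diagram over, and they are exchanged by switching all the crossings.

Suppose $D$ has $c$ crossings, and let $s_A$ and $s_B$ be the numbers of circles in its all-$A$ and all-$B$ states. Set $\chi(D)=s_A+s_B-c$. This is additive over the connected components of $D$. If $D$ is connected, take a regular neighborhood of it in $S^2$ and put a half twist in the band around each non-alternating edge. The boundary circles are then the state circles, and capping them off gives the \textit{Turaev surface} $\Sigma$. Its genus $g_T(D)$ satisfies $\chi(D)=2-2g_T(D)$. Each half twist changes the number of boundary circles by at most one, so
\begin{equation}\label{eq:nu}
g_T(D)\leq \tfrac12\nu(D).
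\end{equation}

The surface $\Sigma$ is a Heegaard surface of $S^3$, and the link has an alternating, cellularly embedded, checkerboard colorable diagram on it \cite{Turaev, DFKLS}. The genus $g_T(D)$ is additive under connected sum of diagrams, and it is zero if and only if $D$ is a connected sum of alternating diagrams. A connected diagram is \textit{prime} if every circle meeting it in two points has no crossings on one side.

\begin{lemma}\label{lem:cut}
If a disk face of $D$ has exactly two marks, then surgery along an arc in that face joining the marks increases $\chi(D)$ by two. Every prime non-alternating diagram has such a face.
\end{lemma}

\begin{proof}
The marks divide the boundary of the face into two arcs. One is followed by a circle of the all-$A$ state and the other by a circle of the all-$B$ state. Both circles pass through both marks, so the surgery splits each of them in two.

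For the second claim, consider the plane graph dual to the non-alternating edges. It is bipartite, and it is simple because $D$ is prime. Hence it has a vertex of positive degree at most three. This degree is even, so it equals two.
\end{proof}

\subsection{A bound on the nullity}
Let $F\subset\Sigma\times I$ be a connected spanning surface for a link $L$. The pairing of \cite{BCK} on $H_1(F)$ is
$$\cG_F(a,b)=\lk_\Sigma(\tau a,b)-p_*(a)\cdot p_*(b).$$
Here $\tau$ is the transfer to the double cover of $F$ in the boundary of its normal bundle, $p$ is the projection to $\Sigma$, and $\lk_\Sigma$ is the linking number relative to $\Sigma\times\{1\}$. If $F$ is a checkerboard surface of a cellularly embedded alternating diagram, then $\cG_F$ is definite \cite[Section 3]{BK}.

When $\Sigma\times I\subset S^3$, there is also the classical pairing $\lk(\tau a,b)$. It presents $H_1(M(L))$, so its nullity is $\nul(L)=b_1(M(L))$ \cite{GL}. A split union of $\mu$ knots has nullity $\mu-1$.

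\begin{proposition}\label{prop:nullity}
If $D$ is a connected diagram of $L$, then $\nul(L)\leq g_T(D)$.
\end{proposition}

\begin{proof}
Let $F$ be a checkerboard surface in the thickened Turaev surface, and let $H$ be the handlebody attached along $\Sigma\times\{1\}$. The kernel of $H_1(F;\QQ)\to H_1(H;\QQ)$ has codimension at most $g_T(D)$. For $a$ in this kernel, a relative $2$-chain used to compute $\lk_\Sigma(\tau a,a)$ can be capped off in $H$, away from $\tau a$. Hence $\lk(\tau a,a)=\cG_F(a,a)$. The classical pairing is therefore definite on the kernel, and its radical meets the kernel trivially.
\end{proof}

\subsection{Arcs and the linking form} \label{sec:arcs}
An \textit{arc} for a knot $J$ is a path $\gamma$ which meets $J$ exactly in its endpoints. Homotopies are taken through such paths. The preimage of $\gamma$ is a loop in $M(J)$, and it gives a class $[\gamma]\in H_1(M(J))$, well-defined up to sign. If two arcs share an endpoint, their union can be pushed off $J$ in two ways that differ by a meridian. Since a meridian exchanges the sheets of the cover, the resulting classes are $[\gamma_1]+[\gamma_2]$ and $[\gamma_1]-[\gamma_2]$, in some order.

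An arc is \textit{flat} in a diagram if it lies in a face. A flat arc which cuts off one corner of its face is homotopic to the vertical arc at that crossing, and hence to a flat arc in any of the four faces there.

Suppose the diagram is alternating, and let $\Gamma$ be the Tait graph whose vertices are the black faces. Up to a universal sign, the Gordon-Litherland pairing of the white surface is the Laplacian of $\Gamma$. It is also the intersection form of a $4$-manifold bounded by $M(J)$ \cite[Theorem 3]{GL}. Thus $H_1(M(J))$ is the group of degree zero combinations of vertices modulo the image of the Laplacian, and the linking form is given by the inverse of the Laplacian. A flat arc in a white face, running from an edge of the black face $u$ to an edge of the black face $v$, is a proper arc in the white surface. Its class is $\pm(u-v)$. Up to the universal sign, its self-linking is the effective resistance between $u$ and $v$, modulo $\ZZ$.

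A nontrivial knot is prime if and only if its double branched cover is irreducible \cite{KT80}. A prime decomposition $J=J_1\#\cdots\#J_r$ gives an orthogonal splitting $H_1(M(J))=\bigoplus_i H_1(M(J_i))$. The summands do not depend on any choices, since the indecomposable free factors of $\pi_1(M(J))$ are unique up to conjugacy. We call the projections of $[\gamma]$ to the summands its \textit{components}.

\begin{lemma}\label{lem:components}
Let $\gamma$ be flat in a diagram $D$ of a knot $J$ with $g_T(D)=0$. Then each component of $[\gamma]$ is the class of a flat arc in a reduced alternating diagram of the corresponding prime factor. If $D$ is alternating, these arcs lie in faces of the same color as $\gamma$.
\end{lemma}

\begin{proof}
A circle meeting $D$ in two points can be chosen to meet $\gamma$ at most once. Cutting along it divides $\gamma$ into flat arcs in the two summands, one of which may be trivial, and $[\gamma]$ is the sum of their classes. Repeat until the summands are prime diagrams. They are alternating, and those with more than one crossing are reduced diagrams of nontrivial prime knots \cite{Menasco}.
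\end{proof}

\section{Construction of the knots} \label{sec-2}
In this section, we define two tangles, use them to build the knots $K_n$ and $K_n^*$, and bound their Turaev genera from above.

\subsection{Tangle sums} \label{sec:sums}
A tangle $Z$ has four ends unless stated otherwise. We write $Z(0)$ for the closure joining the two upper ends and the two lower ends, and $Z(\infty)$ for the closure joining the two left ends and the two right ends. The \textit{core arc} of $Z(\infty)$ is the flat arc in the outer face joining the two closing arcs. The crossingless tangles $0$ and $\infty$ have horizontal and vertical strands, respectively.

A tangle is \textit{prime} if it has no local knots and is not rational. Equivalently, $M(Z)$ is irreducible with incompressible boundary \cite{Lickorish}. In a horizontal sum $Z_1+\cdots+Z_r$, the region outside the summands is doubly covered by the product of a planar surface with a circle, and the fibers cover curves of slope $\infty$. Any permutation of the summands can be achieved by mutations.

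If the region between two Conway spheres, or between two twice-punctured disks with common boundary, has a product as its double branched cover, then it is itself a product. This follows from the classification of involutions of a surface times an interval \cite{KT77}.

\subsection{The tangles \boldmath{$T_\pm$}}
Let $\Theta$ be the plane graph with vertices $u,v,x,y$ joined by paths $ux$, $uy$, $vx$, $vy$, $xy$ of lengths $3,4,4,3,3$, respectively. Let $T_+$ be the alternating tangle whose black Tait graph is $\Theta$, where $u$ and $v$ are the left and right faces. Let $T_-$ be obtained by switching all its crossings.

The closure $T_+(\infty)$ is the pretzel knot of type $(7,3,7)$. Its determinant is the number of spanning trees of $\Theta$, namely $91$. The determinant of $T_+(0)$ is $3\cdot7\cdot7+2\cdot(3\cdot4\cdot7)=315$. Both numbers are odd, so the two strands of $T_\pm$ join diagonally opposite ends.

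\begin{lemma}\label{lem:hyp}
The manifold $M(T_\pm)$ is hyperbolic. Consequently $T_\pm$ is prime, and if a twice-punctured disk cuts it into two four-ended tangles, then the boundary of one of them is parallel to $\partial T_\pm$.
\end{lemma}

\begin{proof}
Remove a ball around each vertex of the octahedral graph in $S^2\subset S^3$, and give the edges cone angle $\pi$. This orbifold is the double of a regular ideal octahedron, whose cusps have disjoint cross-sections which are unit squares. Its double branched cover is hyperbolic with six cusp tori $\RR^2/(2\ZZ)^2$.

The tangle $T_\pm$ is obtained by filling five of the balls with twists of three or four crossings. The corresponding slopes have length at least $2\sqrt{10}>6$, so $M(T_\pm)$ is hyperbolic by the $6$-theorem \cite{Agol, Lackenby} and Thurston's hyperbolization theorem. A disk as in the statement lifts to an incompressible annulus, which must be boundary parallel.
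\end{proof}

The next result says that an alternating diagram remembers the sign of $T_\pm$.

\begin{lemma}\label{lem:sign}
Let $Y$ be a sum of copies of $T_+$ and $T_-$. Suppose that the core arc of $Y(\infty)$ is homotopic to a flat arc in some alternating diagram of $Y(\infty)$. If this arc lies in a white face, then every summand is $T_+$. If it lies in a black face, then every summand is $T_-$.
\end{lemma}

\begin{proof}
The knot $Y(\infty)$ is a connected sum of copies of $T_\pm(\infty)$. The effective resistance between $u$ and $v$ is $315/91$, so every component of the core arc has self-linking $\pm 42/91$.

Suppose the flat arc lies in a white face and $T_-$ occurs. By Lemma \ref{lem:components}, one component is the class of a flat arc in a white face of a reduced alternating diagram of $T_-(\infty)$. By the flyping theorem \cite{MT}, the white faces of that diagram are the vertices of a graph isomorphic to $\Theta$. They are bigons and triangles, so the arc is trivial or cuts off one corner. The effective resistance across an edge of $\Theta$ is $81/91$ or $77/91$. Hence the self-linking is $0$, $\pm10/91$, or $\pm14/91$, which is a contradiction. The other case is the mirror image.
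\end{proof}

Let $Z$ be a connected alternating diagram in a disk. Its ends point alternately in and out. We say that another alternating diagram in the same disk is \textit{compatible} with $Z$ if it has the same oriented ends. When there are four ends, we choose signs so that the standard alternating diagrams of the rational tangles with slopes in $[0,\infty]$ are compatible with $Z$.

\begin{corollary}\label{cor:slope}
Let $Z$ be a connected alternating tangle diagram. Suppose an orientation preserving homeomorphism from $T_\pm$ to $Z$ takes the slope $\infty$ to the slope $\varphi$. Then $\varphi\in[0,\infty]$. If $\varphi$ is $0$ or $\infty$, then the face between the two arcs of the compatible crossingless diagram of slope $\varphi$ is white for $T_+$ and black for $T_-$.
\end{corollary}

\begin{proof}
Attach the rational tangle of slope $\varphi$ to the outside of $Z$ to obtain a diagram of $T_\pm(\infty)$. If $\varphi<0$, this diagram can be taken to be alternating, with the core arc as the vertical arc at a crossing. The core arc is then homotopic to flat arcs of both colors, contrary to Lemma \ref{lem:sign}. If $\varphi$ is $0$ or $\infty$, the diagram is alternating and the core arc is flat in a face of the color in question, so Lemma \ref{lem:sign} applies again.
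\end{proof}

\subsection{An arc which is never flat}
Let $P$ be the alternating tangle formed by stacking four horizontal twists with $5,7,3,4$ crossings, from top to bottom, with the left and right faces black. Its black Tait graph consists of four paths joining the left face to the right face. The pretzel knot $P(\infty)$ has determinant $389$, which is prime.

Assign to the $i$-th vertex from the left on the path of length $a$ the integer $420i/a$. The steps along the four paths are $84$, $60$, $140$, and $105$, and they sum to $389$. Hence this assignment induces an isomorphism $H_1(M(P(\infty)))\cong\ZZ_{389}$. The core arc has class $\pm420\neq0$.

Let $s$ be the edge on the left joining the second twist to the third. Let $\beta_1$ be the flat arc in the white face between these twists which runs to $s$ from the lower edge of the second bigon of the second twist. Let $\beta_2$ be the flat arc in the left face which runs from $s$ to the edge joining the third twist to the fourth. Their classes are $\pm120$ and $\pm140$. Push $\beta_1\cup\beta_2$ over or under $s$, choosing the side so that the resulting arc $\beta$ has class $\pm260$.

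\begin{lemma}\label{lem:beta}
No flat arc in a reduced alternating diagram of $P(\infty)$ has the same self-linking as $\beta$.
\end{lemma}

\begin{proof}
By the flyping theorem, the black Tait graph of any such diagram is isomorphic to the one above. Since $389$ is prime, the self-linking determines a class up to sign. It is thus enough to show that no flat arc has class $\pm260$.

A flat arc in a white face has class equal to the difference of two vertices. The black faces have two or four sides, so a flat arc in a black face has class $0$, $\pm e$, or $\pm e\pm e'$, where $e$ and $e'$ are distinct steps. In every case the class is represented by an integer of absolute value at most $420$ which is divisible by the greatest common divisor of two of the steps. These divisors are $12,15,20,21,28$, and $35$.

We must exclude the integers $260$ and $389-260=129$. None of the six divisors divides $129$. Only $20$ divides $260$, and it corresponds to the steps $60$ and $140$. But $260$ is not $60+140$, nor is it $|60i-140j|$ for any $0\leq i\leq7$ and $0\leq j\leq3$.
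\end{proof}

\subsection{The knots}
For a tangle $Z$, let $P[Z]$ be obtained from $P$ by attaching a flat band along $\beta$ and inserting $Z$ in the band, with its horizontal direction running along $\beta$. Thus $P[\infty]=P$. A \textit{chain} of length $\ell$ is a sum $T_++T_-+T_++\cdots$ with $\ell$ summands.

Fix $n\geq1$, and let $X$ and $X'$ be chains of lengths $\ell=2020n$ and $\ell'\in\{\ell,\ell+1\}$. Define
$$V_0=0,\qquad V_k=P[X+V_{k-1}+X'],\qquad K_n=V_n(\infty).$$
One strand of $P$ joins the two lower ends and stays in the fourth twist. Both endpoints of $\beta$ lie on the other strand. We can therefore choose $\ell'$ so that $V_1$, and then by induction every $V_k$, has no closed components and joins its ends in the same way as $P$ and $0$. The knot $K_n$ contains $2n$ disjoint chains, two at each \textit{level} $k=1,\ldots,n$.

Let $Y_+$ be the sum of all copies of $T_+$ in $X$ and $X'$, and let $Y_-$ be the sum of all copies of $T_-$. Define
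$$V^*_0=0,\qquad V^*_k=P[Y_++V^*_{k-1}+Y_-],\qquad K^*_n=V^*_n(\infty).$$
The knots $K_n$ and $K_n^*$ differ by permuting summands, so they are mutants.

\begin{lemma}\label{lem:prime}
The knots $K_n$ and $K_n^*$ are prime. If $U$ is the tangle complementary to one of the $2n$ chains in $K_n$, then $U$ is prime and $U(\infty)$ is a knot.
\end{lemma}

\begin{proof}
The double branched covers are unions, along tori, of copies of $M(T_\pm)$, products of planar surfaces with a circle, and pieces of two further kinds. These are the exterior in $M(P(\infty))$ of the lift of $\beta$, and the exterior of the lifts of both $\beta$ and the core arc.

The manifold $M(P(\infty))$ is Seifert fibered with four singular fibers, so it is irreducible and is not a lens space. Both lifts are nonzero in homology, so neither lies in a ball. Hence both exteriors are irreducible, and neither is a solid torus. Thus all the pieces are irreducible with incompressible boundary, and this proves that the knots and $U$ are prime.

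Replacing a chain at level $k$ by $\infty$ turns $V_k$ into $P$ with some local knots tied in it. This does not change how the ends are joined, so the result is a knot. That knot is $U(\infty)$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $g_T(K_n^*)\leq n$ and $g_T(K_n)\leq2n$.
\end{proposition}

\begin{proof}
Draw $V_k^*$ with $Y_++V^*_{k-1}$ on the part of the band along $\beta_1$, and with $Y_-$ on the part along $\beta_2$. The interior of the band is black along $\beta_1$ and white along $\beta_2$. Hence the diagram of $K_n^*$ becomes alternating after changing, at each level, one of the two crossings of the band with $s$. A crossing change alters $s_A$ and $s_B$ by one each, so $g_T(K_n^*)\leq n$.

Draw $K_n$ with all the summands along $\beta_1$. If every $T_-$ is replaced by $T_+$, the same argument gives a diagram of genus at most $n$. Now restore the copies of $T_-$ one at a time. Each step changes $s_A+s_B$ by at most two, so the first step at each level raises the genus by at most one.

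For a later step at the same level, consider the state in which $T_+$ joins its ends horizontally and $T_-$ joins them vertically. Since another summand is already vertical, the two horizontal arcs lie on one circle, and the step splits this circle. So $s_A+s_B$ does not decrease, and the genus does not increase.
\end{proof}

\section{Chains and non-alternating edges} \label{sec-3}
In this section, we prove the following estimate.

\begin{theorem}\label{thm:chain}
Let $L=(X+U)(0)$ be a knot, where $X$ is a chain of length $\ell\geq2$ and $U$ is a prime tangle such that $U(\infty)$ is a knot. Then every diagram $D$ of $L$ satisfies $\ell\leq4\nu(D)+3$.
\end{theorem}

We first show that many summands of $X$ can be seen in $D$. We then replace these by the tangle $\infty$ and apply Proposition \ref{prop:nullity}.

\subsection{Standard position}
Let $U_1,\ldots,U_\ell$ be disjoint balls containing the summands of $X$, and let $U_0$ be the ball of $U$. Set $S_j=\partial U_j$ and $S=\bigcup_jS_j$, and let $R$ be the closure of the complement of the balls.

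The preimages of the $S_j$ are incompressible tori in the irreducible manifold $M(L)$. Hence $L$ is prime, each $S_j\sm L$ is incompressible in $S^3\sm L$, and no $S_j$ lies in a ball which meets $L$ in a single unknotted arc. A Conway sphere in $R$ which separates $S_j$ from the other spheres lifts to an incompressible torus in the product of a planar surface with a circle. This torus is vertical, and so the sphere is parallel to $S_j$.

Following \cite{Menasco}, place a small ball at each crossing of $D$. The knot lies in $S^2$ outside these balls, and it passes along their upper and lower hemispheres. Let $H_+$ and $H_-$ be the balls above and below the union of $S^2$ and the crossing balls. We may assume that $S$ misses the marks, and that it meets each crossing ball in saddles, one for each intersection with the vertical arc at the crossing. Among all isotopic systems of spheres, choose $S$ to minimize first the number of saddles and then the number of curves in $S\cap\partial H_\pm$.

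These curves cut $\partial H_\pm$ into \textit{regions}, which are assembled as follows. A \textit{plate} is a component of $S^2$ minus the crossing balls and $S$. A hemisphere of a crossing ball with no saddles is a disk attached to one plate. A hemisphere of a crossing ball with $t\geq1$ saddles is cut into $2t-1$ \textit{strips}, each attached to plates at both ends, and two outermost \textit{tabs}. On the upper hemisphere, the middle strip contains the overstrand, and each tab is attached where the understrand enters the ball. The lower hemisphere is symmetric. We call the points of $S\cap L$ \textit{punctures}.

The next result is essentially \cite[Lemma 1]{Menasco}.

\begin{lemma}\label{lem:normal}
Every component of $S\cap H_\pm$ is a disk, and the two sides of every strip lie on different curves.
\end{lemma}

\begin{proof}
If some component is not a disk, then $S\cap H_\pm$ has a compressing disk in $H_\pm$. Its boundary bounds a disk in $S\sm L$, and exchanging the two disks is an isotopy which removes a curve without adding saddles.

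Suppose both sides of a strip lie on one curve. An arc across the strip and an arc in the disk bounded by that curve then bound a disk in $H_\pm$ with interior disjoint from $S$. Extend this disk into the crossing ball. If the strip is not the middle one, we obtain a disk between $S$ and a segment of the vertical arc, and pushing $S$ across it removes two saddles.

For the middle strip, we obtain a disk with boundary on some $S_j$ which meets $L$ once. Surgery along it removes a saddle and produces two spheres, with two and four punctures. Since $L$ is prime, the first bounds a ball meeting $L$ in an unknotted arc. This ball contains neither the second sphere nor any other $S_i$. So the second sphere is isotopic to $S_j$, contrary to minimality.
\end{proof}

Thus $S$ cuts $H_+$ and $H_-$ into balls, which we call \textit{cells}. Each cell $C$ meets $\partial H_\pm$ in one region. Let $f(C)$ be the number of boundary curves of that region. Taking Euler characteristics of the two spheres $\partial H_\pm$ gives
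\begin{equation}\label{eq:euler}
\sum_C\,(2-f(C))=4.
\end{equation}
A \textit{leaf} is a cell with $f(C)=1$. It is \textit{marked} if its region contains a mark. There are at most $2\nu(D)$ marked leaves.

\begin{lemma}\label{lem:branch}
The sum of $f(C)-2$ over all cells $C\subset R$ other than leaves is at least $\ell-1$.
\end{lemma}

\begin{proof}
Since $R$ is connected, its cells can be ordered so that each cell after the first shares a plate with an earlier one. The first cell meets at most $f(C)$ of the spheres $S_j$. Consider a later cell $C$ and a plate which it shares with an earlier cell. All the spheres bordering this plate have already been met.

If the region of $C$ has no strip attached to the plate, then $C$ meets no new sphere. If it has such a strip, then the two sides of the strip are distinct curves on spheres already met, so $C$ meets at most $f(C)-2$ new spheres. The lemma follows because all $\ell+1$ spheres are eventually met.
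\end{proof}

\subsection{Unmarked leaves} \label{sec:leaves}
Consider an unmarked leaf in $H_+$ whose curve lies on $S_j$. The case of $H_-$ is symmetric, with all orientations reversed. By Lemma \ref{lem:normal}, its region contains no strips. So it has a single plate, which together with the crossings it encloses forms a disk $\Delta\subset S^2$. The diagram $D\cap\Delta$ is alternating. It is nonempty, since otherwise $S_j$ would be a union of two disks disjoint from $L$.

If $D\cap\Delta$ is connected, set $\Delta_1=\Delta$. Otherwise, there are at least two disjoint subdisks, each cut off from $\Delta$ by an arc missing $D$, which meet $D$ in a connected diagram. Let $\Delta_1$ be any one of them. Set $Z=D\cap\Delta_1$.

Each end of $Z$ lies at a puncture or at a tab, and the ends at tabs point outward. Suppose there are $a$ incoming punctures, $b$ outgoing punctures, and $h$ tabs. Then
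$$a=b+h\geq1 \quad\text{and}\quad a+b\leq4.$$

Let $Q$ be the part of the leaf lying over $\Delta_1$, enlarged slightly downward so that it contains the tangle $Z$. Its boundary is the union of an upper disk $E_0\subset S_j$, which contains the $a+b$ punctures, and a lower disk $E$, which meets $L$ at the $h$ tabs. The sphere $\partial Q$ has no saddles. The sphere
$$S'=(S_j\sm E_0)\cup E$$
meets $L$ in $4-2b$ points. Sliding each puncture of $E$ along the understrand through the adjacent crossing ball removes one saddle. Hence $S'$ is isotopic to a sphere with $h$ fewer saddles than $S_j$, disjoint from the other spheres.

\begin{definition}
For $j\geq1$, we call $U_j$ a \textit{port} if it contains an unmarked leaf with $D\cap\Delta$ connected and with $(a,b,h)$ equal to $(2,2,0)$ or $(3,1,2)$.
\end{definition}

The diagram $Z$ of a port has four or six ends. Let $m$ be the number of ports.

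\begin{proposition}\label{prop:ports}
We have $\ell\leq2\nu(D)+2m+1$.
\end{proposition}

\begin{proof}
We estimate the sum in Equation \eqref{eq:euler} with the marked leaves omitted.

There is no unmarked leaf in $R$. For such a leaf, $S'$ would separate $U_j$ from the other balls. It cannot have zero or two punctures, so $b=0$ and $h\geq1$. Then $S'$ is parallel to $S_j$ and has fewer saddles, a contradiction. By Lemma \ref{lem:branch}, the cells in $R$ contribute at most $1-\ell$.

An unmarked leaf has an incoming puncture if it lies in $H_+$ and an outgoing puncture if it lies in $H_-$. So the cells in $U_0$ contribute at most four.

Now consider an unmarked leaf in $U_j$ with $j\geq1$. Then $U_j=Q\cup_EQ'$, where $Q'$ is the ball bounded by $S'$. Suppose first that $a\leq2$. There are five cases.
\begin{itemize}
\item If $(a,b)=(1,1)$, then $E$ compresses $S_j$, which is impossible.
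\item If $(a,b)=(1,0)$, then $Q$ meets $L$ in an unknotted arc, so $S_j$ is isotopic to $S'$.
\item If $(a,b)=(2,0)$, then $S_j$ is isotopic to $S'$ or to $\partial Q$ by Lemma \ref{lem:hyp}.
\item If $(a,b)=(2,1)$, then $Q'$ meets $L$ in an unknotted arc, so $S_j$ is isotopic to $\partial Q$.
\item If $(a,b)=(2,2)$, then $Q'$ misses $L$, so $S_j$ is isotopic to $\partial Q$.
\end{itemize}
By minimality, only the last case can occur, and $S_j$ then has no saddles. In this case $U_j$ is a port consisting of two cells, and it contributes two.

In all other cases $a\geq3$. Since $S_j$ has only four punctures, $D\cap\Delta$ is then connected and $U_j$ has no other unmarked leaf. If $b=1$, then $U_j$ is a port and contributes at most one.

If $b=0$, then $h$ is $3$ or $4$. The region on the other side of the plate has $h$ strips attached to the plate, one opposite each tab. Between them lie $h$ arcs of curves, and by Lemma \ref{lem:normal}, cyclically consecutive arcs lie on different curves. If $h=4$, the two pairs of opposite arcs cannot each lie on a single curve, because the curves are disjoint circles in a sphere. So the region has at least three boundary curves, and $U_j$ contributes at most zero. The same bound holds if $U_j$ has no unmarked leaf.

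Restoring the marked leaves gives $4\leq2\nu(D)+(1-\ell)+4+2m$.
\end{proof}

\subsection{Splitting the ports}
The disks $\Delta$ of the ports are disjoint. We claim that in each of them, $Z$ can be replaced by a compatible diagram $Z'$ so that the summand in $U_j$ is replaced by the tangle $\infty$. For a port with four ends, this is Corollary \ref{cor:slope}.

For a port with six ends, number the ends $1,\ldots,6$ cyclically, with the tabs at the outgoing ends $1$ and $3$. The ball $Q'$ meets $L$ in an unknotted arc with both endpoints on $E$. Hence $U_j$ is homeomorphic to the tangle $Z^+$ obtained from $Z$ by joining the ends $1$ and $3$ by an arc passing under the end $2$. The diagram $Z^+$ is connected and alternating, so Corollary \ref{cor:slope} applies to it.

Let $Z'$ consist of an arc joining the ends $3,4$ or the ends $6,1$, together with a compatible rational diagram of slope $r\in[0,\infty]$ on the other four ends. The extra crossing twists two adjacent ends of this rational diagram, horizontally for one choice of arc and vertically for the other. The resulting slopes $r+1$ and $(r^{-1}+1)^{-1}$ cover all of $[0,\infty]$, and this proves the claim.

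\begin{proof}[Proof of Theorem \ref{thm:chain}]
By Proposition \ref{prop:ports}, it suffices to show that $m\leq\nu(D)+1$. We may assume that $m\geq2$.

Let $D'$ be the diagram obtained by making these replacements at all the ports. It keeps the marks of $D$, and its unmarked edges are alternating. It represents a split union of $m$ knots. Of these, $m-1$ have the form $Y(\infty)$, where $Y$ is the possibly empty sum lying strictly between two consecutive ports in $X$. We call them \textit{inner} knots.

Suppose a connected component of $D'$ contains $\mu$ knots and $t$ marks. Proposition \ref{prop:nullity} and Equation \eqref{eq:nu} give $\mu-1\leq t/2$. Hence $\mu\leq t$ if $t\geq1$, and $\mu=1$ if $t=0$. It remains to show that no inner knot $J=Y(\infty)$ forms an unmarked component $D_J$ of $D'$.

Suppose one does. At each of the two adjacent ports, the two strands lie in different components of $D'$, so $Z'$ has no crossings. If the port has six ends, then $Z'$ is not the matching $(16)(25)(34)$. Indeed, the arcs $16$ and $34$ belong to one knot and lie on opposite sides of an arc of the other, which would force the two projections to meet. The only remaining matchings are $(12)(34)(56)$ and $(23)(45)(61)$.

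In every case, then, $Z'$ has a central face which borders all its arcs, and the slope in Corollary \ref{cor:slope} is $0$ or $\infty$. By that corollary, the central face is white if the port is a copy of $T_+$ and black if it is a copy of $T_-$. Choose a flat arc in each of the two central faces joining the two strands of the port.

Restore all the other ports. This does not affect $D_J$. The rest of the diagram now represents a single knot $J'$, so it lies in one face of $D_J$. Join the two flat arcs by a path along $J'$ to form an arc $\gamma$ for $J$. The arc $\gamma$ projects into one face of $D_J$, so it is homotopic to a flat arc. Both central faces have the color of that face.

On the other hand, $J'$ lies in a ball disjoint from $J$, between the two strands which close up $Y$. So $\gamma$ is homotopic to the core arc of $Y(\infty)$. By Lemma \ref{lem:sign}, the two ports and all summands of $Y$ have the same sign. This is impossible, since they are consecutive summands of a chain.
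\end{proof}

\section{Diagrams of small Turaev genus} \label{sec-4}
In this section, we show that a diagram of $K_n$ of minimal genus can be cut along each of the $2n$ chains, and we use this to determine $g_T(K_n)$.

\subsection{Runs}
A \textit{run} in a diagram is a disk which meets it in a sum $A_1+\cdots+A_r$ of connected alternating tangle diagrams. After merging summands, we may assume that consecutive summands are joined by two non-alternating edges. The face between them is then called a \textit{junction}. It has exactly two marks, and \textit{cutting} the junction means performing the surgery of Lemma \ref{lem:cut}. This inserts the tangle $\infty$ between the summands.

The \textit{cost} of a family of disjoint runs is the number of runs plus the number of non-alternating edges which are not contained in a run.

\begin{lemma}\label{lem:runs}
A prime diagram $D$ with $g_T(D)=g\geq1$ has a family of disjoint runs of cost at most $18g-15$.
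\end{lemma}

\begin{proof}
We use induction on $g$. By Lemma \ref{lem:cut}, we can write $D=Z(0)$, where $Z(\infty)$ is the surgered diagram. Since $D$ is prime, $Z(\infty)$ is connected, and it has genus $g-1$.

Write $Z=Z_1+\cdots+Z_r$, where every summand has a crossing and $r$ is maximal. Each $Z_i$ is connected because $D$ is prime. Each $Z_i(\infty)$ is prime, since a circle decomposing it would decompose either $D$ or $Z_i$. The genera $g_i$ of the diagrams $Z_i(\infty)$ sum to $g-1$, and $Z_i$ is alternating when $g_i=0$.

Suppose $p$ of the $g_i$ are positive. The other summands form at most $p+1$ runs. At most $4p+2$ edges of $D$ connect these runs and the $p$ remaining summands.

If $g_i>0$, choose a family of runs in $Z_i(\infty)$ by induction. For each endpoint of the core arc which lies in a run, discard the summand containing it, or divide the run at the junction containing it. This raises the cost by at most five for each endpoint. The runs can now be made disjoint from the core arc, so that they are runs in $D$. The total cost is at most
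$$(p+1)+(4p+2)+\sum_{g_i>0}(18g_i-15+10)=18g-15. \qedhere$$
\end{proof}

\subsection{Cutting the chains}
Fix a diagram $D$ of $K_n$ with $g_T(D)=g_T(K_n)$. Since $K_n$ is prime, we may discard unknotted summands and assume that $D$ is prime. By Proposition \ref{prop:upper} and Lemma \ref{lem:runs}, it has a family of disjoint runs of cost at most $36n$. If $D$ is alternating, we take the empty family.

Call a summand $A$ of a run \textit{heavy} if it is not a horizontal twist. The connected alternating diagram $A(\infty)$ always represents a non-split link. If it is the unknot, then it has determinant one, so all its crossings are nugatory. None of them is nugatory in $D$, so each touches both the upper and the lower face of $A$, and $A$ is a horizontal twist. Thus $A(\infty)$ is nontrivial when $A$ is heavy.

Call a run \textit{long} if it has at least six heavy summands. Its \textit{middle} is the sum of the summands strictly between the first and last heavy ones, enlarged slightly to contain the arcs along which the two adjacent junctions are cut.

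\begin{lemma}\label{lem:middle}
Every summand of a long run is prime or rational, and none is the tangle $\infty$. The middle of the run and its complement are prime tangles.
\end{lemma}

\begin{proof}
Consider the summands together with the tangle outside the run. Since $K_n$ is prime, at most one of these has a local knot. Remove it, if there is one, and call the resulting knot $K$. At least five heavy summands are unchanged.

If one of the tangles is now $\infty$, then $K$ has at least two nontrivial connected summands, which is impossible. A sum of locally unknotted tangles other than $\infty$ is prime as soon as two of its summands are not horizontal twists, as one sees from its double branched cover. So $K$ is a union of two prime tangles, and it is nontrivial. Hence no local knot was removed. The last claim follows because the middle and its complement each contain two heavy summands.
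\end{proof}

Regard $(S^3,K_n)$ as an orbifold with cone angle $\pi$. It is irreducible because $K_n$ is prime. For each long run, let $W$ be its middle with the balls of the prime summands removed. By Lemma \ref{lem:middle}, $W$ is a Seifert fibered suborbifold with incompressible boundary. Its double cover has hyperbolic base orbifold, so its fibration is unique. Between consecutive heavy summands there is a band in $W$ whose fibers are intervals joining the two strands. There is a similar band at each end. Each of these bands passes through a junction, and cutting the junction is surgery along a short piece of the band.

We use the following consequence of the characteristic splitting theorem of Bonahon and Siebenmann \cite{BS}. There is a Seifert fibered suborbifold $\cC$, unique up to isotopy, such that any family of disjoint Seifert fibered suborbifolds of this kind can be isotoped to a union of fibers in the interior of $\cC$. In the model of $K_n$ from Section \ref{sec-2}, we may take $\cC$ to contain the region between the summands of each chain, with its usual fibration. By Lemma \ref{lem:hyp}, the boundary of every copy of $T_\pm$ is a component of $\partial\cC$. We identify the knot of $D$ with this model so that every $W$ is a union of fibers in the interior of $\cC$.

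\begin{proposition}\label{prop:junction}
For each of the $2n$ chains, there is a junction of $D$ such that cutting it inserts the tangle $\infty$ between two consecutive summands of the chain.
\end{proposition}

\begin{proof}
Fix a chain. Let $\Lambda$ be the union of the balls of its summands and the bands of interval fibers joining consecutive balls. The ball of the chain is a regular neighborhood of $\Lambda$. If some $W$ meets $\Lambda$, then it contains a fiber in one of these bands. The band of $W$ containing that fiber then lies in the band of $\Lambda$, and it passes through a junction with the required property.

Suppose instead that every $W$ is disjoint from $\Lambda$, and hence from the ball of the chain. In the middle of each long run, permute the summands so that those whose left face is black come first. The middle then becomes a sum of at most two alternating diagrams. This changes $K_n$ by mutations along spheres disjoint from the chain, so the resulting knot $L$ still contains the chain.

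Let $U$ be the complementary tangle in $L$. Mutation preserves the number of components of a link, so $U(\infty)$ is a knot by Lemma \ref{lem:prime}. The manifold $M(U)$ is assembled along tori from the same irreducible pieces with incompressible boundary as before. So $U$ is prime.

Finally, use flypes to collect the horizontal twists in each run that is not long, and in each of the two ends of a long run. Every run now has at most six alternating summands, so it meets at most $14$ non-alternating edges. Therefore $L$ has a diagram with at most $14\cdot36n=504n$ non-alternating edges. Theorem \ref{thm:chain} gives $2020n\leq2016n+3$, a contradiction.
\end{proof}

\subsection{Mutants of different Turaev genus}
We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $n\geq1$, the prime knots $K_n$ and $K_n^*$ are mutants, and
$$g_T(K_n)=2n\quad\text{and}\quad g_T(K_n^*)\leq n.$$
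\end{theorem}

\begin{proof}
By Lemma \ref{lem:prime} and Proposition \ref{prop:upper}, it remains to show that $g_T(D)\geq2n$. Choose a junction for each chain as in Proposition \ref{prop:junction}, and let $D_0$ be the diagram obtained by cutting all of them. Cutting one junction does not affect the others, so Lemma \ref{lem:cut} gives
\begin{equation}\label{eq:final}
\chi(D_0)=2-2g_T(D)+4n.
\end{equation}

The diagram $D_0$ represents a split union of knots $G_0,\ldots,G_n$. The knot $G_0$ lies between the two cuts at level one. For $k\geq1$, the knot $G_k$ is the connected sum of the copy of $P(\infty)$ at level $k$ with copies of $T_\pm(\infty)$.

Each cut at level $k$ leaves a flat arc in $D_0$, dual to the surgery, which runs from $G_k$ to $G_{k-1}$. Join the two arcs at level $k$ by a path along $G_{k-1}$ to form an arc $\gamma_k$ for $G_k$. In the model of Section \ref{sec-2}, this arc follows the band along $\beta$. So the component of $[\gamma_k]$ in $H_1(M(P(\infty)))$ is $\pm[\beta]$.

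Suppose a connected component of $D_0$ has genus zero. By Proposition \ref{prop:nullity}, it is a diagram of a single knot $G_k$. If $k\geq1$, then the projection of $G_{k-1}$ lies in one of its faces, and so $\gamma_k$ is homotopic to a flat arc. By Lemma \ref{lem:components}, some flat arc in a reduced alternating diagram of $P(\infty)$ then has the same self-linking as $\beta$. This contradicts Lemma \ref{lem:beta}.

Thus at most one component of $D_0$ has genus zero, and $\chi(D_0)\leq2$. Equation \eqref{eq:final} now gives $g_T(D)\geq2n$.
\end{proof}

\begin{corollary}
A single Conway mutation can change the Turaev genus of a knot. There is an almost alternating knot which has a mutant of Turaev genus two.
\end{corollary}

\begin{proof}
The Turaev genus changes at some step in a sequence of mutations from $K_1^*$ to $K_1$. The knot $K_1^*$ is not alternating, since its mutant $K_1$ is not \cite{Menasco}. The proof of Proposition \ref{prop:upper} gives a diagram of $K_1^*$ which becomes alternating after one crossing change.
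\end{proof}

\subsection*{Concluding remarks}
We have made no attempt to optimize the length of the chains, and it would be interesting to find a small pair of mutants with different Turaev genera. We have also not determined $g_T(K_n^*)$ exactly for $n\geq2$. Our examples use many mutations, and we do not know by how much a single mutation can change the Turaev genus.

\end{document}
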